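\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\title{The optimal angle of the weighted holomorphic functional calculus for symmetric Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\textbf{Abstract.} We determine the optimal angle of the $H^\infty$ calculus on $L^p(\omega)$, $1<p<\infty$, for generators of symmetric Markov semigroups. If $Q$ is the $A_p$ characteristic of $\omega$ along the semigroup, this angle $\theta$ is given by
\[\sin^2\theta=\Big(1-\frac2p\Big)^2+\frac{1-Q^{-1/p}}{pp'}.\]
In particular the angle $\pi/6$ works on $L^2(\omega)$ for every such semigroup and every weight of finite characteristic. The proof uses two explicit Bellman functions. Under non-negative Bakry-Emery curvature the second term of the formula can be dropped.

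\section{Introduction}

Let $T_t=e^{-tL}$ be a symmetric Markov semigroup on a measure space $(X,\mu)$. The spectral theorem defines $h(L)$ on $L^2(\mu)$ for every bounded function $h$. One says that $L$ has an $H^\infty$ calculus of angle $\theta$ on another function space if $h(L)$ is bounded there whenever $h$ is bounded and holomorphic in the sector $\Sigma_\theta=\{|\arg z|<\theta\}$. A smaller angle gives more multipliers.

This note is about the spaces $L^p(\omega)=L^p(\omega\,d\mu)$. There are no balls in this generality, so the weight is measured along the semigroup:
\[Q_p(\omega)=\sup_{t>0}\big\|T_t\omega\,(T_t\sigma)^{p-1}\big\|_\infty,\qquad \sigma=\omega^{-1/(p-1)}.\]
We show that the best angle valid for all semigroups and all weights with $Q_p(\omega)\le Q$ is
\begin{equation}\label{angle}
\theta(p,Q)=\arcsin\sqrt{\Big(1-\frac2p\Big)^2+\frac{1-Q^{-1/p}}{pp'}}.
\end{equation}

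Without weights the question goes back to Stein \cite{St}, who treated multipliers of Laplace transform type. Cowling \cite{Co} reached all angles above $\pi|1/p-1/2|$. The angle $\arcsin|1-2/p|$ governs the analyticity of the semigroup \cite{LP,Kr}, and it cannot be lowered for the Ornstein-Uhlenbeck operator \cite{GMMST}. Carbonaro and Dragi\v{c}evi\'c \cite{CD} proved that it also governs the functional calculus. The optimal angle on $L^p(\ell^q)$ was recently found by He \cite{He}.

Characteristics defined by a flow were used by Petermichl and Volberg \cite{PV} for the Beurling-Ahlfors operator. Dahmani \cite{Da} combined such a characteristic with an explicit Bellman function, going back to \cite{NTV}, and obtained a dimension-free weighted bound for the Riesz vector on manifolds of non-negative Bakry-Emery curvature. The closest work to ours is that of Domelevo, Kriegler and Petermichl \cite{DKP}, who brought this method to the functional calculus on $L^2(\omega)$. Under technical conditions on the semigroup, they proved that every angle above $\pi/2$ is admissible, with a norm linear in $Q_2(\omega)$. For some semigroups they obtained an angle below $\pi/2$ depending on the weight. They also gave an example with no H\"ormander calculus. To our knowledge the optimal angle was not known for any $Q>1$. Our contribution is the following.
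\begin{enumerate}[a)]
\item The angle (\ref{angle}) is optimal for all $1<p<\infty$ and all $Q$. At $Q=1$ it is the angle of \cite{CD}.
\item It stays away from $\pi/2$ as $Q\to\infty$, since $\sin^2\theta(p,Q)<1-3/(pp')$. In particular $\theta(2,Q)<\pi/6$.
\item The semigroup may have jumps, and the weight need not satisfy a reverse H\"older inequality. The constants depend only on $p$, $Q$ and the angle.
\item In the geometric setting of \cite{Da}, the weight does not change the angle at all.
\end{enumerate}
We do not optimize the dependence of the constants on $Q$, and we treat only conservative semigroups.

From \cite{Da} we take the main idea, which is to evaluate an explicit Bellman function on the flows of the function, of the weight and of the dual weight, and to read a bilinear embedding from its convexity. Running a flow in complex time comes from \cite{CD}, and checking the inequalities on pairs of points from \cite{LP,Kr,CD}. The new point is the role of the function $(T_t\omega)^{1/p}(T_t\sigma)^{1/p'}$. It is a supersolution of the heat equation and lies between $1$ and $Q^{1/p}$. As in the ground state method \cite{Fi}, it yields a Hardy inequality, and this inequality pays for the weight in an argument of Davies type \cite{Dav}. This gives analyticity in the optimal sector. A second Bellman function turns analyticity into a bilinear embedding without loss in the angle.

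\section{Development}

\subsection{Setting and notations}

Let $(X,\mu)$ be $\sigma$-finite. A \emph{symmetric Markov semigroup} is a strongly continuous semigroup $T_t=e^{-tL}$ on $L^2(\mu)$ of the form $T_tf(x)=\int f(y)\,p_t(x,dy)$, where the $p_t(x,\cdot)$ are probability measures and
\[\nu_t(dx,dy)=\mu(dx)\,p_t(x,dy)\]
is symmetric. We use the bilinear pairing $\langle f,g\rangle=\int fg\,d\mu$. For $f\in L^p(\mu)$ and $g\in L^{p'}(\mu)$ we have
\begin{equation}\label{form}
\langle (I-T_t)f,g\rangle=\frac12\iint(f(x)-f(y))(g(x)-g(y))\,d\nu_t .
\end{equation}

A weight is a measurable function $\omega:X\to(0,\infty)$. Throughout, $Q_p(\omega)\le Q$ and $q=Q^{1/p}$. By H\"older's inequality,
\begin{equation}\label{dom}
1\le (T_t\omega)^{1/p}(T_t\sigma)^{1/p'}\le q .
\end{equation}
Neither this condition nor the angle (\ref{angle}), viewed as a function of $q$, changes when $(p,\omega)$ and $(p',\sigma)$ are exchanged. We write $\mathcal D$ for the set of bounded functions supported in a set of finite measure on which $\omega$ and $1/\omega$ are bounded. It is dense in $L^p(\omega)$ and in $L^{p'}(\sigma)$.

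\begin{remark}\label{rem1}
In the next subsection and in Section \ref{sec_proof} we assume that $\omega$ and $1/\omega$ are bounded, so that $L^p(\omega)=L^p(\mu)$ as sets. No constant $C$ depends on these bounds. The assumption is removed in Section \ref{sec_weights}.
\end{remark}

\subsection{Preliminaries}

We use Rota's dilation \cite{Ro}. Given times $0=t_0<\dots<t_n$, equip $X^{n+1}$ with the measure
\[\mu(dx_n)\prod_{k=1}^np_{t_k-t_{k-1}}(x_k,dx_{k-1}),\]
and write $\E$ for the integral. Each coordinate $x_k$ has law $\mu$. The conditional expectation of $f(x_0)$ given $x_k,\dots,x_n$ is $T_{t_k}f(x_k)$, so these functions form a martingale when read from $k=n$ down to $k=0$. Put $f^\star=\max_k|T_{t_k}f(x_k)|$.

\begin{lemma}\label{lem1}
For $f\in L^p(\omega)$ and $t>0$,
\begin{enumerate}[a)]
\item $\|T_tf\|_{L^p(T_t\omega)}\le q\|f\|_{L^p(\omega)}$ and $\|T_tf\|_{L^p(\omega)}\le\|f\|_{L^p(T_t\omega)}$. Hence $T_t$ has norm at most $q$ on $L^p(\omega)$.
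\item $\E[(f^\star)^p\omega(x_0)]\le C(p,Q)\|f\|^p_{L^p(\omega)}$.
\item There is a function $Mf$ with $\|Mf\|_{L^p(\omega)}\le C(p,Q)\|f\|_{L^p(\omega)}$ such that $|T_sf|\le Mf$ a.e.\ for each $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a), integrate the inequalities $|T_tf|^pT_t\omega\le Q\,T_t(|f|^p\omega)$ and $|T_tf|^p\omega\le\omega\,T_t|f|^p$. Then write $T_t=T_{t/2}T_{t/2}$.

Item b) is Lerner's argument \cite{Le}. View $f,\omega,\sigma$ as functions of $x_0$, and let $M^\omega,M^\sigma$ be the martingale maximal operators for the measures with densities $\omega,\sigma$. The $A_p$ condition gives
\[(f^\star)^{p-1}\le Q\,M^\omega\big[\omega^{-1}(M^\sigma(f/\sigma))^{p-1}\big].\]
Apply Doob's inequality in $L^{p'}(\omega)$ and then in $L^p(\sigma)$.

For c), note that $T_{2t_k}f(x_0)$ is the conditional expectation of $T_{t_k}f(x_k)$ given $x_0$. So b) controls the maximum of $|T_sf|$ over any finite set of times, and we let $Mf$ be the supremum over rational $s$.
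\end{proof}

The next lemma is an inequality of Davis-Garsia type \cite{Ga}.

\begin{lemma}\label{lem2}
Let $(a_k)_{0\le k\le n}$ and $(b_k)_{0\le k\le n}$ be positive martingales with maximal functions $a^*$ and $b^*$. Then
\[\E\sum_{k=1}^n(b_{k-1}+b_k)(\sqrt{a_k}-\sqrt{a_{k-1}})^2\le6\,\E[a^*b^*].\]
\end{lemma}

\begin{proof}
Let $a_k^*,b_k^*$ be the running maxima, with $b^*_{-1}=0$. Put $e_k=(\sqrt{a_k}-\sqrt{a_{k-1}})^2\le a^*$ and $e_0=0$. Since $\sqrt{a_k}$ is a supermartingale,
\[\E_{k-1}e_k=2\sqrt{a_{k-1}}\,\E_{k-1}(\sqrt{a_{k-1}}-\sqrt{a_k})\le2\sqrt{a^*_{k-1}}\,\E_{k-1}(\sqrt{a_{k-1}}-\sqrt{a_k}).\]
Summation by parts gives $\sum_{k>j}\sqrt{a^*_{k-1}}(\sqrt{a_{k-1}}-\sqrt{a_k})\le a^*$. Hence $\E_j\sum_{k\ge j}e_k\le3\E_ja^*$, and
\[\E\sum_kb_k^*e_k=\E\sum_j(b_j^*-b_{j-1}^*)\sum_{k\ge j}e_k\le3\,\E[a^*b^*].\]
Finally $b_{k-1}+b_k\le2b_k^*$.
\end{proof}

\section{Bilinear embedding and its corollary}

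We now state the results. Theorem \ref{thm1} is proved in Sections \ref{sec_proof} and \ref{sec_weights}, and Theorem \ref{thm2} in Section \ref{sec_sharp}.

\begin{theorem}\label{thm1}
Let $1<p<\infty$, $Q\ge1$ and $0\le\phi<\pi/2-\theta(p,Q)$. There is $C=C(p,Q,\phi)$ such that for every symmetric Markov semigroup, every weight with $Q_p(\omega)\le Q$ and all $f,g\in\mathcal D$,
\begin{align}
\sup_{|\arg z|\le\phi}|\langle T_zf,g\rangle|&\le C\|f\|_{L^p(\omega)}\|g\|_{L^{p'}(\sigma)},\label{E0}\\
\int_0^\infty|\langle LT_{te^{\pm i\phi}}f,g\rangle|\,dt&\le C\|f\|_{L^p(\omega)}\|g\|_{L^{p'}(\sigma)}.\label{E1}
\end{align}
\end{theorem}

For $h\in H^\infty(\Sigma_\theta)$ we set $h(0)=0$ and define $h(L)$ on $L^2(\mu)$ by the spectral theorem.

\begin{corollary}\label{coro}
If $Q_p(\omega)\le Q$ and $\theta>\theta(p,Q)$, then every $h(L)$ with $h\in H^\infty(\Sigma_\theta)$ extends from $\mathcal D$ to $L^p(\omega)$, and
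\[\|h(L)\|_{L^p(\omega)\to L^p(\omega)}\le C(p,Q,\theta)\|h\|_{H^\infty(\Sigma_\theta)}.\]
\end{corollary}

\begin{proof}
The passage from (\ref{E1}) to the calculus is due to Cowling, Doust, McIntosh and Yagi \cite{CDMY}. Here is a direct version. We may assume $\theta<\pi/2$. Choose $\psi\in(\theta(p,Q),\theta)$ and $\phi\in(\pi/2-\psi,\pi/2-\theta(p,Q))$. For $\lambda>0$,
\[h(\lambda)=\frac1{2\pi i}\int_{\partial\Sigma_\psi}h(\xi)\Big(\frac\lambda\xi\Big)^{1/2}\frac{d\xi}{\xi-\lambda}.\]
On the ray $\arg\xi=\pm\psi$ put $z=e^{\pm i\phi}$. Then $\re(z\xi)=-c|\xi|$ with $c>0$, and
\[\frac{\lambda^{1/2}}{\lambda-\xi}=\frac{z^{3/2}}{\sqrt\pi}\int_0^\infty\!\!\int_0^\infty\lambda e^{-(t+s)z\lambda}e^{tz\xi}\,\frac{ds}{\sqrt s}\,dt .\]
It follows that $h(\lambda)=\sum_\pm\int_0^\infty k_\pm(\tau)\,\lambda\exp(-\tau e^{\pm i\phi}\lambda)\,d\tau$, where
\[|k_\pm(\tau)|\le C\|h\|_\infty\int_0^\tau\frac1{\sqrt{\tau-t}}\int_0^\infty e^{-ct\rho}\frac{d\rho}{\sqrt\rho}\,dt=C'\|h\|_\infty .\]
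Integrate against the spectral measure of $L$ and apply (\ref{E1}).
\end{proof}

\begin{theorem}\label{thm2}
Let $1<p<\infty$ and $Q>1$. There are a symmetric Markov semigroup and a weight with $Q_p(\omega)\le Q$ such that (\ref{E0}) fails for every $\phi\in(\pi/2-\theta(p,Q),\pi/2)$. Its generator has no $H^\infty$ calculus on $L^p(\omega)$ of any angle below $\theta(p,Q)$.
\end{theorem}

For $Q=1$ the angle is attained by the Ornstein-Uhlenbeck operator \cite{GMMST}.

\section{Bellman functions}

\subsection{The function that determines the angle}

Put $\epsilon=1-2/p$ and fix $0<\beta<1$. For $r,s>0$ write
\[u=r^{1/p}s^{1/p'},\qquad v=u-\beta .\]
On the domain $\{(\zeta,r,s):\zeta\in\C,\ 1\le u\le q\}$ define
\[B_1(\zeta,r,s)=|\zeta|^pW(r,s),\qquad W(r,s)=(r/s)^{1/p'}v^{2-p}.\]
Since $W=rv^{2-p}/u$, we have
\begin{equation}\label{size}
C^{-1}r\le W\le Cr,\qquad C=C(p,q,\beta).
\end{equation}
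Let $J=\overline\zeta|\zeta|^{p-2}W$, with $J=0$ if $\zeta=0$. Define $\theta_\beta\in(0,\pi/2)$ by
\[\sin^2\theta_\beta=\epsilon^2+\frac1{\Lambda pp'},\qquad\Lambda=\frac q{q-\beta}.\]
Then $\theta_\beta$ decreases to $\theta(p,Q)$ as $\beta\to1$.

\begin{lemma}\label{lem3}
Let $|\phi|\le\pi/2-\theta_\beta$. For any two points $(\zeta_i,r_i,s_i)$, $i=1,2$, of the domain,
\begin{equation}\label{two}
\re\big[e^{i\phi}(\zeta_1-\zeta_2)(J_1-J_2)\big]+\cos\phi\sum_{i\ne j}B_1(\zeta_i,r_i,s_i)\frac{u_i}{v_i}\Big(\frac{r_j}{pr_i}+\frac{s_j}{p's_i}-1\Big)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Change of variables.} Put $m=(r/s)^{1/(pp')}$ and $\xi=m\zeta/v$. Then
\[r=um^p,\quad s=um^{-p'},\quad B_1=v^2|\xi|^p,\quad J=vm\,\overline\xi|\xi|^{p-2}.\]
Let $\lambda=\log(m_2/m_1)$ and $\Psi(\lambda)=e^{p\lambda}/p+e^{-p'\lambda}/p'-1\ge0$. Since $u_2\ge\Lambda v_2$,
\[1+\frac{u_1}{v_1}\Big(\frac{r_2}{pr_1}+\frac{s_2}{p's_1}-1\Big)=\frac{v_2+u_2\Psi(\lambda)}{v_1}\ge\frac{v_2}{v_1}\big(1+\Lambda\Psi(\lambda)\big).\]
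The same holds with the indices exchanged and $-\lambda$ in place of $\lambda$. So the left side of (\ref{two}) is at least $v_1v_2\re(e^{i\phi}S)$, where
\[S=(1+\Lambda\Psi(\lambda))|\xi_1|^p+(1+\Lambda\Psi(-\lambda))|\xi_2|^p-e^{-\lambda}\xi_2\overline{\xi_1}|\xi_1|^{p-2}-e^{\lambda}\xi_1\overline{\xi_2}|\xi_2|^{p-2}.\]
If $\xi_1\xi_2=0$ then $S\ge0$. Otherwise we may assume by homogeneity that $|\xi_1|^p=e^{-\gamma}$ and $|\xi_2|^p=e^\gamma$. With $\alpha=\arg(\xi_2\overline{\xi_1})$ and $\chi=\lambda+\epsilon\gamma$ we get
\[\frac S2=\cosh\gamma+\Lambda I-\cosh(\chi-i\alpha),\qquad I=\frac{\cosh(\gamma-p\lambda)}p+\frac{\cosh(\gamma+p'\lambda)}{p'}-\cosh\gamma .\]

\textbf{Lower bound for $I$.} We have $I=\int K(t)\cosh t\,dt$, where $K$ is the tent function that vanishes at $\gamma-p\lambda$ and $\gamma+p'\lambda$ and equals $|\lambda|$ at $\gamma$. For $0<y<|\lambda|$, the set $\{K>y\}$ is an interval of length $pp'(|\lambda|-y)$. The integral of $\cosh$ over an interval of length $\ell$ is at least $2\sinh(\ell/2)$. Therefore
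\[I\ge\int_0^{|\lambda|}2\sinh\frac{pp'(|\lambda|-y)}2\,dy=\frac8{pp'}\sinh^2\frac{pp'\lambda}4 .\]

\textbf{The angle.} Define $\rho\ge0$ by $\cosh\rho=\cosh\gamma+\Lambda I$. Then
\[\sinh^2\frac\rho2\ge\sinh^2\frac\gamma2+\frac{4\Lambda}{pp'}\sinh^2\frac{pp'\lambda}4 .\]
Note that $|\epsilon|+2/(pp')=|\epsilon|+(1-\epsilon^2)/2\le1$. By the convexity of $\sinh$ on $[0,\infty)$ and the Cauchy-Schwarz inequality,
\[\sinh\frac{|\chi|}2\le|\epsilon|\sinh\frac{|\gamma|}2+\frac2{pp'}\sinh\frac{pp'|\lambda|}4\le\sin\theta_\beta\,\sinh\frac\rho2 .\]
In particular $|\chi|\le\rho$. Multiplying by $2\cosh(\chi/2)\le2\cosh(\rho/2)$ gives $\sinh|\chi|\le\sin\theta_\beta\sinh\rho\le\cos\phi\sinh\rho$. Hence
\[\re\big[e^{i\phi}\cosh(\chi-i\alpha)\big]\le\sqrt{\cos^2\phi+\sinh^2\chi}\le\cos\phi\cosh\rho,\]
which says that $\re(e^{i\phi}S)\ge0$.
\end{proof}

\subsection{The function that gives the embedding}

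On the convex domain of points $Y=(\zeta,\eta,a,b)\in\C^2\times(0,\infty)^2$ with $|\zeta|\le a$ and $|\eta|\le b$, define
\[B_2(Y)=|\zeta|^2\frac ba+|\eta|^2\frac ab .\]
We identify $\C$ with $\R^2$. Direct computation gives
\begin{equation}\label{size2}
0\le B_2\le2ab,\qquad|\nabla_\zeta B_2|,\ |\partial_aB_2|\le2b,\qquad|\nabla_\eta B_2|,\ |\partial_bB_2|\le2a .
\end{equation}
For two points $Y,Y'$ let $(d\zeta,d\eta,da,db)=Y-Y'$ and
\[R(Y,Y')=(b+b')(\sqrt a-\sqrt{a'})^2+(a+a')(\sqrt b-\sqrt{b'})^2 .\]

\begin{lemma}\label{lem4}
If $\re z>0$, then
\[\big(\nabla B_2(Y)-\nabla B_2(Y')\big)\cdot(z\,d\zeta,d\eta,da,db)\ge2\sqrt{\re z}\,|d\zeta||d\eta|-C(z)R(Y,Y').\]
\end{lemma}

\begin{proof}
Suppose first that $a/a'$ or $b/b'$ lies outside $[1/2,2]$. Then $R\ge c(a+a')(b+b')$, and by (\ref{size2}) the other two terms are at most $C(z)(a+a')(b+b')$ in absolute value.

Otherwise we integrate the second derivative along the segment from $Y'$ to $Y$. At a point of the segment put $k=b/a$ and $o=|da|/a+|db|/b$. Then $|dk|\le ko$ and $|d^2k|\le2ko^2$. Since $|\zeta|\le a$, the term $|\zeta|^2k$ contributes at least
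\[2k\re z\,|d\zeta|^2-2(1+|z|)ka\,|d\zeta|\,o-2ka^2o^2\ge k\re z\,|d\zeta|^2-C(z)\,ab\,o^2 .\]
In the same way $|\eta|^2/k$ contributes at least $k^{-1}|d\eta|^2-C\,ab\,o^2$. The sum of the two positive terms is at least $2\sqrt{\re z}\,|d\zeta||d\eta|$, and $ab\,o^2\le CR(Y,Y')$ on the whole segment.
\end{proof}

\section{Proof of the main result}\label{sec_proof}

In this section $\omega$ and $1/\omega$ are bounded. We prove (\ref{E0}) first. We then estimate the derivative of the flow of $B_2$ from below and its integral from above.

\subsection{Analyticity}

\begin{proposition}\label{prop1}
If $\phi<\pi/2-\theta(p,Q)$, then $\|T_z\|_{L^p(\omega)\to L^p(\omega)}\le C(p,Q,\phi)$ for $|\arg z|\le\phi$.
\end{proposition}

\begin{proof}
Choose $\beta$ with $\phi<\pi/2-\theta_\beta$. Fix $\tau>0$ and a large integer $N$, and put $\delta=\tau/N$. We freeze the weights by taking geometric means over the time interval $[0,\tau)$:
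\[r=\prod_{n=0}^{N-1}(T_{n\delta}\omega)^{1/N},\qquad s=\prod_{n=0}^{N-1}(T_{n\delta}\sigma)^{1/N}.\]
By (\ref{dom}) we have $1\le u\le q$. H\"older's inequality and telescoping give
\[T_\delta r\le r\,(T_\tau\omega/\omega)^{1/N},\qquad T_\delta s\le s\,(T_\tau\sigma/\sigma)^{1/N}.\]
The logarithms of $T_\tau\omega/\omega$ and $T_\tau\sigma/\sigma$ are bounded, and their mean with coefficients $1/p$ and $1/p'$ is at most $\log q$. Expanding the exponentials, we obtain for all sufficiently large $N$
\begin{equation}\label{super}
\frac{T_\delta r}{pr}+\frac{T_\delta s}{p's}-1\le\frac{1+\log q}N .
\end{equation}

Let $F\in L^p(\mu)$ and $|\phi'|\le\pi/2-\theta_\beta$. Apply Lemma \ref{lem3} to the values of $(F,r,s)$ at $x$ and $y$, and integrate against $\nu_\delta$. By (\ref{form}), (\ref{super}) and $u/v\le1/(1-\beta)$,
\[\re\big[e^{i\phi'}\langle(I-T_\delta)F,J(F,r,s)\rangle\big]\ge-\frac{1+\log q}{(1-\beta)N}\int B_1(F,r,s)\,d\mu .\]
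Let $L_\delta=(I-T_\delta)/\delta$, a bounded operator. Along the flow $F_t=\exp(-te^{i\phi'}L_\delta)F$, the derivative of $\int B_1(F_t,r,s)\,d\mu$ is $-p\re[e^{i\phi'}\langle L_\delta F_t,J(F_t,r,s)\rangle]$. Gronwall's lemma and (\ref{size}) therefore give
\begin{equation}\label{frozen}
\|e^{-zL_\delta}\|_{L^p(r)\to L^p(r)}\le Ce^{C|z|/\tau},\qquad|\arg z|\le\pi/2-\theta_\beta .
\end{equation}

It remains to pass between $\omega$ and $r$. Write $T_\tau=T_{n\delta}T_{\tau-n\delta}$. By H\"older's inequality and Lemma \ref{lem1} a),
\[\|T_\tau f\|_{L^p(r)}\le\max_{n<N}\|T_\tau f\|_{L^p(T_{n\delta}\omega)}\le q^2\|f\|_{L^p(\omega)}.\]
Likewise $\|T_\tau g\|_{L^{p'}(s)}\le q^2\|g\|_{L^{p'}(\sigma)}$. Since $r^{1/p}s^{1/p'}\ge1$, (\ref{frozen}) yields
\[|\langle e^{-zL_\delta}T_\tau f,T_\tau g\rangle|\le Ce^{C|z|/\tau}\|f\|_{L^p(\omega)}\|g\|_{L^{p'}(\sigma)}.\]
For $f,g\in\mathcal D$, the left side tends to $|\langle T_{z+2\tau}f,g\rangle|$ as $N\to\infty$, by the spectral theorem. Every $z'$ with $|\arg z'|\le\phi$ can be written as $z+2\tau$ with $\tau=c|z'|$ and $|\arg z|\le\pi/2-\theta_\beta$, where $c=c(\phi,\theta_\beta)>0$. This finishes the proof.
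\end{proof}

In the rest of this section we use only the conclusion of Proposition \ref{prop1}, in the form
\begin{equation}\label{H}
\|T_z\|_{L^p(\omega)\to L^p(\omega)}\le K\quad\text{for }|\arg z|\le\phi_1,\qquad\text{where }0<\phi_1<\pi/2 .
\end{equation}
It implies that $T_z$ is holomorphic in $\Sigma_{\phi_1}$ as an operator on $L^p(\omega)$ and on $L^{p'}(\sigma)$, and that $\|LT_t\|\le C/t$. We shall prove (\ref{E1}) for $0\le\phi<\phi_1$, with a constant depending only on $p,Q,K,\phi,\phi_1$.

\subsection{Estimate from below}

Let $z\in\Sigma_{\phi_1}$, $f\in L^p(\omega)$ and $g\in L^{p'}(\sigma)$. Suppose that $\Phi\in L^p(\omega)$ and $\Gamma\in L^{p'}(\sigma)$ are strictly positive and that
\begin{equation}\label{maj}
|T_{tz}f|\le T_t\Phi\quad\text{for all }t>0,\qquad|g|\le\Gamma .
\end{equation}
Then $Y_t=(T_{tz}f,T_tg,T_t\Phi,T_t\Gamma)$ takes its values in the domain of $B_2$. Put
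\[\mathcal E(t)=\int B_2(Y_t)\,d\mu,\qquad\mathcal R_\delta(t)=\frac1\delta\iint R(Y_t(x),Y_t(y))\,d\nu_{2\delta}.\]
Below, $\delta$ tends to $0$ along a fixed sequence.

\begin{proposition}\label{below}
For every $t>0$,
\[2\sqrt{\re z}\,|\langle LT_{t(z+1)}f,g\rangle|\le-\mathcal E'(t)+C(z)\liminf_{\delta\to0}\mathcal R_\delta(t).\]
\end{proposition}

\begin{proof}
The first and third components of $Y_t$ are continuously differentiable in $L^p(\mu)$, and the other two in $L^{p'}(\mu)$. By (\ref{size2}) and dominated convergence, $\mathcal E$ is $C^1$ on $(0,\infty)$ and
\[-\mathcal E'(t)=\int\nabla B_2(Y_t)\cdot(zLT_{tz}f,LT_tg,LT_t\Phi,LT_t\Gamma)\,d\mu .\]
Write $L$ as the limit of $(I-T_{2\delta})/(2\delta)$ and use (\ref{form}). This shows that $-\mathcal E'(t)$ is the limit of $(4\delta)^{-1}$ times the $\nu_{2\delta}$-integral of the left side of Lemma \ref{lem4}, taken at $Y=Y_t(x)$ and $Y'=Y_t(y)$. In the same way
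\[|\langle LT_{tz}f,T_tg\rangle|\le\liminf_{\delta\to0}\frac1{4\delta}\iint|d\zeta||d\eta|\,d\nu_{2\delta}.\]
Now apply Lemma \ref{lem4}.
\end{proof}

\subsection{Estimate from above}

\begin{proposition}\label{above}
For all $t,\delta>0$,
\[\mathcal E(t)+\int_0^\infty\mathcal R_\delta(t')\,dt'\le C(p,Q)\|\Phi\|_{L^p(\omega)}\|\Gamma\|_{L^{p'}(\sigma)}.\]
\end{proposition}

\begin{proof}
We have $\mathcal E(t)\le2\langle T_t\Phi,T_t\Gamma\rangle$, and Lemma \ref{lem1} a) bounds this.

For the second term, write $\nu_{2\delta}(dx,dy)=\int\mu(dx')\,p_\delta(x',dx)\,p_\delta(x',dy)$. Put $a_x=T_t\Phi(x)$ and $b_x=T_t\Gamma(x)$. Their means under $p_\delta(x',\cdot)$ are $A=T_{t+\delta}\Phi(x')$ and $B=T_{t+\delta}\Gamma(x')$. We have
\[(\sqrt{a_x}-\sqrt{a_y})^2\le2(\sqrt{a_x}-\sqrt A)^2+2(\sqrt{a_y}-\sqrt A)^2,\]
and $x,y$ are independent given $x'$. Hence
\[\delta\,\mathcal R_\delta(t)\le4\iint\Big[(b_x+B)(\sqrt{a_x}-\sqrt A)^2+(a_x+A)(\sqrt{b_x}-\sqrt B)^2\Big]\nu_\delta(dx',dx).\]
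Fix $t\in(0,\delta)$ and use Rota's dilation with the times $0,t,t+\delta,\dots,t+n\delta$. The right side, evaluated at $t+j\delta$, involves exactly one step of the martingales of $\Phi$ and $\Gamma$. By Lemma \ref{lem2},
\[\sum_{j<n}\delta\,\mathcal R_\delta(t+j\delta)\le48\,\E[\Phi^\star\Gamma^\star].\]
Since $\omega^{1/p}\sigma^{1/p'}=1$, H\"older's inequality and Lemma \ref{lem1} b) bound this by $C\|\Phi\|_{L^p(\omega)}\|\Gamma\|_{L^{p'}(\sigma)}$. Let $n\to\infty$ and average over $t\in(0,\delta)$.
\end{proof}

\subsection{Conclusion}

Integrate Proposition \ref{below} in $t$, and use $\mathcal E\ge0$, Fatou's lemma and Proposition \ref{above}. Strict positivity of $\Phi$ and $\Gamma$ can be arranged by adding a positive function of arbitrarily small norm. Thus, whenever $|T_{tz}f|\le T_t\Phi$ for all $t$,
\begin{equation}\label{emb}
\int_0^\infty|\langle LT_{t(z+1)}f,g\rangle|\,dt\le C(p,Q,z)\|\Phi\|_{L^p(\omega)}\|g\|_{L^{p'}(\sigma)}.
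\end{equation}
We still have to find $\Phi$. The next lemma follows Stein's scheme \cite{St} of comparing two flows through a Littlewood-Paley estimate.

\begin{lemma}\label{lem5}
Let $p\ge2$ and $z_0\in\Sigma_{\phi_1}$. For every $f\in L^p(\omega)$ there is $\Phi$ with $\|\Phi\|_{L^p(\omega)}\le C\|f\|_{L^p(\omega)}$ such that $|T_{tz_0}f|\le\Phi$ a.e.\ for each $t>0$.
\end{lemma}

\begin{proof}
All norms are taken in $L^p(\omega)$. For $z=1$ we may use (\ref{emb}) with $\Phi=|f|$. It shows that, for $s>0$ and $D_k=T_{3^ks}-T_{3^{k+1}s}$, every finite sum $\sum\pm D_kf$ has norm at most $C\|f\|$. Since $p\ge2$, averaging over the signs gives $\sum_k\|D_kf\|^p\le C\|f\|^p$. Averaging over $s\in[1,3]$, we get
\begin{equation}\label{lp}
\int_0^\infty d(s)^p\frac{ds}s\le C\|f\|^p,\qquad d(s)=\|(T_s-T_{3s})f\| .
\end{equation}
Choose $c>0$ such that $\xi-c\in\Sigma_{\phi_1}$ for all $\xi$ in the segment $[1,z_0]$. With $s_j=2^{j-1}ct$, telescoping gives
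\[LT_{t\xi}f=T_{t(\xi-c)}\sum_{j\ge0}LT_{s_j}(T_{s_j}-T_{3s_j})f .\]
Hence $\|tLT_{t\xi}f\|\le C\sum_j2^{-j}d(s_j)$. By (\ref{lp}) and Minkowski's inequality,
\[\sup_{\xi\in[1,z_0]}\int_0^\infty\|tLT_{t\xi}f\|^p\frac{dt}t\le C\|f\|^p .\]
Let $G(t)=T_{tz_0}f-T_tf$. Then
\[G(t)=-\int_{[1,z_0]}tLT_{t\xi}f\,d\xi,\qquad tG'(t)=tLT_tf-z_0\,tLT_{tz_0}f .\]
So the function
\[\Phi_1=\Big(\int_0^\infty\big(|G(t)|^p+|tG'(t)|^p\big)\frac{dt}t\Big)^{1/p}\]
has norm at most $C\|f\|$. The fundamental theorem of calculus on $[t,2t]$ gives $|G(t)|\le C\Phi_1$. Take $\Phi=C\Phi_1+Mf$, with $Mf$ from Lemma \ref{lem1} c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} for bounded weights]
Estimate (\ref{E0}) is Proposition \ref{prop1}, which also gives (\ref{H}) for some $\phi_1>\phi$. Both (\ref{E1}) and (\ref{H}) are unchanged when $(p,\omega,f)$ and $(p',\sigma,g)$ are exchanged, so we may assume $p\ge2$. Choose $\varrho$ so large that $z_0=\varrho e^{\pm i\phi}-2$ lies in $\Sigma_{\phi_1}$, and put $z=z_0+1$. The function $\Phi$ of Lemma \ref{lem5} satisfies $|T_{tz}f|=|T_tT_{tz_0}f|\le T_t\Phi$. Since $z+1=\varrho e^{\pm i\phi}$, (\ref{emb}) is (\ref{E1}) after a change of variable.
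\end{proof}

\section{Enlarging the set of weights}\label{sec_weights}

As in \cite{Da}, general weights are reached by truncation. The following fact is known \cite{RVV}, and we include a short proof.

\begin{lemma}
If $\omega_n=\max(\min(\omega,n),1/n)$, then $Q_p(\omega_n)\le Q_p(\omega)$.
\end{lemma}

\begin{proof}
Let $P$ be a probability measure for which $\omega$ and $\sigma$ are integrable, and let $k=1/(p-1)$. Put $A(y)=\int\min(\omega,y)\,dP$ and $B(y)=\int\min(\omega,y)^{-k}\,dP$. These functions are locally Lipschitz on $(0,\infty)$, and for almost every $y$
\[\frac d{dy}\log(AB^{p-1})=\frac{P(\omega>y)}y\Big(\frac y{A(y)}-\frac{y^{-k}}{B(y)}\Big)\ge0,\]
because $A(y)\le y$ and $B(y)\ge y^{-k}$. Thus $AB^{p-1}$ is at most its limit at infinity. Taking $P=p_t(x,\cdot)$ shows that truncation from above does not increase the characteristic. A truncation of $\omega$ from below is a truncation of $\sigma$ from above, so the same argument with $p'$ applies to it.
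\end{proof}

Let $f,g\in\mathcal D$. For large $n$ we have $\omega_n=\omega$ on their supports. So (\ref{E0}) and (\ref{E1}) for $\omega_n$ give the same inequalities for $\omega$. This completes the proof of Theorem \ref{thm1}.

\section{Sharpness of the angle}\label{sec_sharp}

In our example a particle performs a Brownian motion with drift for an exponential time. It then stops and leaves along a ladder, which it climbs at an almost deterministic pace.

\begin{proof}[Proof of Theorem \ref{thm2}]
\textbf{Parameters.} Fix $1<q_0<q$ and set
\[k=\frac{1-1/q_0}{pp'},\quad s_0=\sqrt{\epsilon^2+k},\quad a=\frac\epsilon{s_0},\quad\kappa=1-a^2,\quad c=-\frac{pk}{s_0},\quad c'=-\frac c{p-1}.\]
Then $\kappa=k/s_0^2>0$, $\epsilon a-c/p=s_0$ and $c^2/(p-1)=\kappa(1-1/q_0)$. The operator $D=\partial_x^2+2a\partial_x$ is self-adjoint on $L^2(e^{2ax}dx)$ and generates a Brownian motion with drift. Put
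\[\rho=c^2+2ac-\kappa(1-1/q_0),\qquad\rho'=c'^2+2ac'-\kappa(1-1/q_0).\]
Since $c/p+c'/p'=0$ and $c^2/p+c'^2/p'=c^2/(p-1)$, we have
\begin{equation}\label{rho}
\rho/p+\rho'/p'=0 .
\end{equation}

\textbf{The semigroup.} Let $N$ be large and $0<\delta\le1$. Consider the birth and death chain on $\{0,1,2,\dots\}$ with birth rate $\kappa$ at $0$, birth rate $N+j$ at $j\ge1$, and death rate $\delta$ at $j\ge1$. It does not explode. Let $G$ be its generator and $\pi$ its reversible measure, with $\pi_0=1$ and so $\pi_1=\kappa/\delta$. On $X=\R\times\{0,1,\dots\}$ with the measure $e^{2ax}dx\otimes\pi$, let $j$ follow the chain, and let $x$ diffuse according to $D$ while $j=0$ and stay fixed otherwise. This is a symmetric Markov semigroup with generator $-L=G+1_{\{j=0\}}D$.

\textbf{The weight.} Define $\ell_0=1$, $\ell_1=1/q_0$ and $(G\ell)_j=\rho\ell_j$ for $j\ge1$. Define $\ell'$ in the same way with $\rho'$. The ratios $R_j=\ell_{j+1}/\ell_j$ satisfy
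\[R_j=1+\frac{\rho+\delta(1-1/R_{j-1})}{N+j},\qquad j\ge1 .\]
For large $N$, induction gives $|R_j-1|\le(|\rho|+q_0)/(N+j)\le1/2$ for $j\ge1$. Hence $\ell>0$, and $R_j=1+\rho/(N+j)+O((N+j)^{-2})$ for $j\ge2$, uniformly in $\delta$. The same holds for $\ell'$. By (\ref{rho}), the sequence $U_j=\ell_j^{1/p}(\ell_j')^{1/p'}$ satisfies
\[U_0=1,\qquad U_j=q_0^{-1}(1+O(1/N))\quad\text{uniformly in }j\ge1\text{ and }\delta .\]
Fix $N$ so that $\sup U\le q\inf U$ for all $\delta$.

Let $\omega=e^{cx}\ell_j$ and $\tilde\sigma=e^{c'x}\ell'_j$. By the choice of $\rho,\rho'$ and $\ell_1,\ell_1'$, the equations $-L\omega=\rho\omega$ and $-L\tilde\sigma=\rho'\tilde\sigma$ hold pointwise, at $j=0$ as well. A positive local martingale is a supermartingale, so $T_t\omega\le e^{\rho t}\omega$ and $T_t\tilde\sigma\le e^{\rho't}\tilde\sigma$. Moreover $\sigma=U^{-p'}\tilde\sigma$. Using (\ref{rho}) again,
\[(T_t\omega)^{1/p}(T_t\sigma)^{1/p'}\le U_j/\inf U\le q .\]
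Thus $Q_p(\omega)\le Q$.

\textbf{Complex times.} Decompose $L$ over the spectrum of $-D$. The fibre at $\xi\ge0$ is the non-negative self-adjoint operator $H_\xi=-G+\xi1_{\{0\}}$ on $\ell^2(\pi)$. The vector $(H_\xi-\kappa-\xi)1_{\{0\}}=-\delta1_{\{1\}}$ has norm $\sqrt{\delta\kappa}$. For $\re z>0$ the function $\lambda\mapsto e^{-z\lambda}$ is $|z|$-Lipschitz on $[0,\infty)$, so the spectral theorem gives
\[\big\|T_z(f\otimes1_{\{0\}})-(e^{z(D-\kappa)}f)\otimes1_{\{0\}}\big\|_{L^2}\le|z|\sqrt{\delta\kappa}\,\|f\|_{L^2(e^{2ax}dx)}.\]
Therefore any bound for $T_z$ on $L^p(\omega)$ that is uniform as $\delta\to0$ is also a bound for $e^{z(D-\kappa)}$ on $L^p(e^{(2a+c)x}dx)$. Multiplication by $e^{(2a+c)x/p}$ maps this space isometrically onto $L^p(\R)$. It turns $D-\kappa=(\partial_x+a)^2-1$ into $(\partial_x+s_0)^2-1$. The norm of a Fourier multiplier is at least the supremum of its symbol. For $z=te^{i\phi}$ this supremum is
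\[\sup_{y\in\R}\big|e^{z((iy+s_0)^2-1)}\big|=\exp\Big(t\,\frac{s_0^2-\cos^2\phi}{\cos\phi}\Big),\]
which is unbounded in $t$ when $\cos\phi<s_0$.

Finally take the disjoint union of these examples, over a sequence $q_0\to q$ and a sequence $\delta\to0$. Its characteristic is at most $Q$. Since $s_0\to\sin\theta(p,Q)$, the family $T_{te^{i\phi}}$, $t>0$, is unbounded on $L^p(\omega)$ for each $\phi>\pi/2-\theta(p,Q)$. A calculus of angle $\theta<\theta(p,Q)$, applied to $h(\lambda)=e^{-z\lambda}-e^{-\lambda}$, would make this family bounded for $\phi=\pi/2-\theta$.
\end{proof}

\section{Case of non-negative curvature and of the Gauss space}

Let $X$ be a complete connected Riemannian manifold with measure $d\mu=e^{-V}d\mathrm{vol}$, where $V\in C^2(X)$ and $\Ric+\nabla^2V\ge0$. Let $-L=\Delta-\nabla V\cdot\nabla$. The heat semigroup $T_t$ is a symmetric Markov semigroup \cite{Ba}. It satisfies Wang's Harnack inequality \cite{Wa}: for bounded $F\ge0$,
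\begin{equation}\label{wang}
T_tF(x)\le(T_tF^p(y))^{1/p}\exp\Big(\frac{d(x,y)^2}{4(p-1)t}\Big).
\end{equation}

\begin{theorem}\label{thm3}
In this setting, Theorem \ref{thm1} and Corollary \ref{coro} hold with $\theta(p,Q)$ replaced by $\arcsin|1-2/p|$. The constants depend only on $p$, $Q$ and the angle.
\end{theorem}

\begin{proof}
By truncation and duality we may assume that $\omega$ and $1/\omega$ are bounded and that $p\ge2$. By Section \ref{sec_proof}, it suffices to prove (\ref{H}) for every $\phi_1<\pi/2-\arcsin(1-2/p)$.

Fix $\tau>0$ and put $b_0=\frac1p\log T_\tau\omega$. By Jensen's inequality and (\ref{dom}),
\[T_\tau(\omega^{1/p})\ge\frac1{T_\tau(\sigma^{1/p'})}\ge(T_\tau\sigma)^{-1/p'}\ge\frac{e^{b_0}}q .\]
Together with (\ref{wang}) for $F=\omega^{1/p}$, this gives $|b_0(x)-b_0(y)|\le A$ whenever $d(x,y)\le\sqrt\tau$, with $A=A(p,Q)$. Chaining along geodesics, we get $|b_0(x)-b_0(y)|\le A(1+d(x,y)/\sqrt\tau)$ for all $x,y$. So the function
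\[b(x)=\inf_y\big(b_0(y)+A\,d(x,y)/\sqrt\tau\big)\]
is $(A/\sqrt\tau)$-Lipschitz, and $|b-b_0|\le A$.

We now use Davies' method \cite{Dav}. For real $\lambda$ and $|\phi|<\pi/2$, completing the square gives
\[\re\Big[e^{i\phi}\int\nabla(e^{-\lambda b}F)\cdot\nabla(e^{\lambda b}\overline F)\,d\mu\Big]\ge-\frac{\lambda^2A^2}{\tau\cos\phi}\|F\|_2^2 .\]
Hence the norm of $T_z$ on $L^2(e^{2\lambda b})$ is at most $\exp(\lambda^2A^2|z|^2/(\tau\re z))$.

Fix $\phi_2$ with $\phi_1<\phi_2<\pi/2-\arcsin(1-2/p)$. Choose $p_1>p$ with $\phi_2<\pi/2-\arcsin(1-2/p_1)$. Proposition \ref{prop1} with the weight $1$ bounds $T_z$ on $L^{p_1}(\mu)$ for $|\arg z|\le\phi_2$. Write $1/p=(1-\vartheta)/p_1+\vartheta/2$ and take $\lambda=1/\vartheta$. Interpolation with change of measure \cite{SW} shows that $T_z$ has norm at most $Ce^{C|z|/\tau}$ on $L^p(e^{pb})$, and hence on $L^p(T_\tau\omega)$. By Lemma \ref{lem1} a), the same bound holds for $T_{z+2\tau}=T_\tau T_zT_\tau$ on $L^p(\omega)$. We conclude as in Proposition \ref{prop1}.
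\end{proof}

The Gauss space corresponds to $X=\R^n$ and $V(x)=|x|^2/2$. There the angle of Theorem \ref{thm3} cannot be lowered even for $\omega=1$ \cite{GMMST}.

\begin{corollary}
Let $L$ be the Ornstein-Uhlenbeck operator on $(\R^n,\gamma)$, let $Q_p(\omega)\le Q$ and let $\theta>\arcsin|1-2/p|$. Then for all $h\in H^\infty(\Sigma_\theta)$,
\[\|h(L)\|_{L^p(\omega\gamma)\to L^p(\omega\gamma)}\le C(p,Q,\theta)\|h\|_{H^\infty(\Sigma_\theta)},\]
with a constant independent of $n$. For $p=2$ every positive angle is admissible.
\end{corollary}

\end{document}
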